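\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\Suf}{Suf}
\DeclareMathOperator{\diag}{diag}

\title{Near-Optimal Layout-Aware CNOT Synthesis\\
in Polynomial Time, and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
SAT solvers can find optimal CNOT circuits under layout restrictions and
qubit permutation, but they come with no polynomial time bound. We ask how
close to the optimum one can get in polynomial time. On a line of qubits, we
synthesize a single circuit with at most $3.5$ times the optimal CNOT count
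and with depth at most $8d+8$, where $d$ is the optimal depth. If the outputs
may be permuted, the bounds are $7$ and $16d+8$. On $r$-dimensional grids
with $n$ qubits, the same algorithm has ratio $O(n^{1-1/r})$. This exponent is
optimal if learning parity with low noise is hard. For general layouts, we
prove that it is NP-hard to distinguish constant depth from depth $n^{\eta}$,
for a fixed $\eta>0$. This holds already for permutation matrices on
undirected coupling graphs of degree three. Earlier hardness results for CNOT
synthesis excluded only constant ratios.
\end{abstract}

\section{Introduction}

Two-qubit gates are a main source of error on current quantum processors.
Compilers therefore cut out sub-circuits of CNOT gates and replace them by
smaller or shallower ones. The hardware may allow CNOT gates only on some
pairs of qubits, and the compiler may be free to deliver the outputs in a
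different order.

Shaik and van de Pol~\cite{SvdP} organized these options into four variants.
The order of the outputs is either fixed (S) or free (W), and layout
restrictions may be added (S+R, W+R). They solved all four exactly, for count
and for depth, through SAT encodings, and evaluated them on up to 14 qubits.
Exact synthesis has since been proved NP-hard even without
restrictions~\cite{Acuaviva,LiGuan,Pav,Qin}. The known polynomial-time methods
are heuristics, or are analysed against the worst matrix on $n$ qubits. It has
remained unclear how much of the guarantee of an exact solver can be kept in
polynomial time.

\paragraph*{Contributions}
We give an algorithm and two hardness results.
\begin{itemize}
\item The algorithm handles S+R and W+R, and one output circuit is
near-optimal for count and depth together (Theorem~\ref{thm:alg}). Its ratio
is constant on lines and on grids of bounded height, and $O(n^{1-1/r})$ on
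$r$-dimensional grids.
\item On general layouts of degree three, approximating S+R depth within a
polynomial factor is NP-hard (Theorem~\ref{thm:np}). The same follows for
depth-optimal routing with SWAP gates.
\item Under a cryptographic assumption, the exponent of our ratio is optimal
on grids of every dimension and on the complete graph, for both equivalences
and both metrics (Theorem~\ref{thm:lpn}).
\end{itemize}
The results are theoretical, and we report no experiments.
Section~\ref{sec:related} discusses earlier work and the ideas we borrow.

\section{Preliminaries}

\subsection{CNOT circuits}

We number the qubits $1,\dots,n$ and follow the conventions of~\cite{SvdP}.
A CNOT with control $c$ and target $t$ adds column $c$ of a matrix over $\F$
to column $t$. This is right multiplication by $I+E_{ct}$, where $E_{ct}$ is a
matrix unit. Applying the gates of a circuit $C$ to $I$ gives its
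\emph{parity matrix} $M_C$, and $C$ maps a row vector $x$ to $xM_C$. Every
gate is its own inverse. So a gate sequence that reduces $M$ to $I$, read
backwards, is a circuit for $M$. A SWAP costs three CNOTs.

Our running example is the one from~\cite{SvdP}. In terms of the unit vectors
$e_i$, its columns are
\begin{equation}\label{eq:example}
M_{\rm ex}=(e_1+e_2,\ \ e_2+e_4,\ \ e_3,\ \ e_2).
\end{equation}

\subsection{Permutations and sorting}

We view a permutation $\pi$ as the sequence $\pi(1),\dots,\pi(n)$. It has a
\emph{descent} at $i$ if $\pi(i)>\pi(i+1)$. Its number of inversions
$\inv(\pi)$ is the least number of adjacent exchanges that sort it. We write
$\tau(\pi)$ for the least number of layers of disjoint adjacent exchanges that
sort it. Both numbers are the same for $\pi$ and $\pi^{-1}$.

\begin{fact}[Panova~\cite{Panova}]\label{fact:band}
If $B\ge1$ and $|\pi(j)-j|\le B$ for all $j$, then $\tau(\pi)\le 2B-1$.
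\end{fact}

\begin{fact}[Bruhat order; {\cite[Theorems 2.1.5 and 2.2.2, Corollary 1.4.8]{BB}}]
\label{fact:bruhat}
Suppose that $|\{a\le i:\pi(a)\ge j\}|\le|\{a\le i:\sigma(a)\ge j\}|$ for all
$i,j$. Then every word of adjacent transpositions with product $\sigma$ has a
subword with product $\pi$. In particular, $\inv(\pi)\le\inv(\sigma)$ and
$\tau(\pi)\le\tau(\sigma)$.
\end{fact}

\emph{Odd--even sorting} works in rounds. They alternately exchange the
entries at all odd descents and at all even descents. It makes exactly
$\inv(\pi)$ exchanges. The next lemma is due to Kawahara, Saitoh and
Yoshinaka~\cite{KSY}. We include a short proof.

\begin{lemma}\label{lem:oddeven}
Odd--even sorting takes at most $\tau(\pi)+1$ rounds.
\end{lemma}
\begin{proof}
Mark the entries above some threshold. It suffices to show, for every
threshold, that the marks reach the rightmost positions in time. If the $j$th
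mark from the right starts at $p_j$, then for $p_j\le s\le n-j$ let $(j,s)$ be
the event that it first moves from $s$ to $s+1$. In any sorting schedule,
$(j,s)$ occurs strictly after those of $(j,s-1)$ and $(j-1,s+1)$ that are
events. So a chain of such dependencies has at most $\tau(\pi)$ events. The
positions $s\pm1$ have the opposite parity to $s$. Hence odd--even sorting
performs each event in the round right after its last predecessor, or by
round~2 if it has none.
\end{proof}

\subsection{Decoding problems}

An instance of \emph{gap syndrome decoding} with gap $g$ consists of a binary
matrix $H$ with $N$ columns, a vector $s$, and an integer $1\le t\le N$. In a
yes-instance, $Hx=s$ has a solution over $\F$ of weight at most $t$. In a
no-instance, every solution has weight above $gt$. We may assume that $H$ is
nonzero and has independent rows.

\begin{fact}\label{fact:ncp}
Gap syndrome decoding is NP-hard for every constant $g$~\cite{ABSS}. It is
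NP-hard, under deterministic reductions, also for $g=N^{1/200}$
\cite[Chapter 7, Corollary 15]{OpenAI}; see the account in~\cite{Gao}.
\end{fact}

Only Theorem~\ref{thm:lpn} uses the following low-noise assumption on learning
parity with noise. It is commonly conjectured for every $\delta<1$.

\begin{definition}
Let $0<\delta<1$. Let $A\in\F^{k^2\times k}$ and $s\in\F^k$ be uniform, and let
the entries of $e$ be independently $1$ with probability $k^{-\delta}$. The
assumption $\mathrm{LPN}_\delta$ says that polynomial-size circuits have
negligible advantage in distinguishing $(A,As+e)$ from a uniform pair.
\end{definition}

\section{Approximate CNOT synthesis}

\subsection{Variants and metrics}

A circuit $C$ implements $M$ \emph{strongly} (S) if $M_C=M$. It implements $M$
\emph{weakly} (W) if $M_C$ is a column permutation of $M$. In S+R and W+R,
every gate must act on an edge of a given undirected coupling graph, the
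\emph{layout}. There are no ancillas. The \emph{count} of a circuit is its
number of gates, and its \emph{depth} is its number of layers of disjoint
gates. An algorithm has \emph{ratio} $\rho$ if its output costs at most $\rho$
times the optimum for the given instance.

\subsection{Layouts and stretch}

\begin{definition}
A numbered layout has \emph{stretch} $B$ if $i$ and $i+1$ are coupled for all
$i<n$, and $|i-j|\le B$ for all coupled $i,j$. We put $\beta=2B-1$.
\end{definition}

A line has $\beta=1$. A grid of height $h$, numbered column by column in a
snake, has stretch $2h-1$. An $r$-dimensional grid with equal sides, numbered
slice by slice in a snake, has stretch below $2n^{1-1/r}$. The complete graph
has stretch $n-1$, which covers S and W.

\begin{lemma}\label{lem:sim}
Suppose that a layout has bounded degree, and that all gates of a circuit act
on pairs at bounded distance in it. Then the circuit can be run on the layout
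with a constant-factor increase in count and depth.
\end{lemma}
\begin{proof}
For each gate, swap one qubit along a shortest path, apply the gate, and swap
back. Within a layer, each path meets a bounded number of others. Greedy
colouring splits them into a bounded number of sets of disjoint paths.
\end{proof}

\subsection{Results}

\begin{theorem}\label{thm:alg}
Given an invertible $M$ and a numbered layout of stretch $B$, one can compute
the following in deterministic polynomial time.
\begin{enumerate}
\item[(a)] An S+R circuit with count at most $3.5\beta k$ and depth at most
$8\beta d+8$.
\item[(b)] A W+R circuit with count at most $7\beta k$ and depth at most
$16\beta d+8$.
\end{enumerate}
Here $k$ and $d$ are the optimal count and the optimal depth of the respective
variant. They may be attained by different circuits and permutations.
\end{theorem}

\begin{theorem}\label{thm:np}
There are constants $c,\eta>0$ for which the following is NP-hard. Given a
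connected layout of maximum degree three on $n$ qubits and a permutation
matrix, distinguish S+R depth at most $c$ from S+R depth above $n^\eta$.
\end{theorem}

\begin{theorem}\label{thm:lpn}
Assume $\mathrm{LPN}_\delta$, and fix $\varepsilon>0$ and $r\ge2$. For count
and for depth, no randomized polynomial-time algorithm has ratio
$n^{\delta-\varepsilon}$ for S or W, or ratio $n^{\delta-1/r-\varepsilon}$ for
S+R or W+R on $r$-dimensional grids with equal sides.
\end{theorem}

Thus, if $\mathrm{LPN}_\delta$ holds for all $\delta<1$, the best exponent of a
polynomial-time ratio is exactly $1-1/r$ on grids and exactly $1$ without
restrictions.

\section{CNOT synthesis as sorting}\label{sec:sorting}

We attach two permutations to a parity matrix. We first show that every
circuit has to pay for sorting them. We then synthesize a circuit whose cost
is proportional to the cost of sorting them.

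\subsection{Two permutations of a parity matrix}

For a nonzero vector $x$, let $\first(x)$ and $\last(x)$ be the smallest and
the largest index of a $1$. On the nonzero vectors of a subspace $V$, each of
these functions takes exactly $\dim V$ values, as an echelon basis shows. Let
$\Pre_j$ be the span of columns $1,\dots,j$ of $M$, and let $\Suf_j$ be the
span of columns $j,\dots,n$.

\begin{definition}
Let $u_M(j)$ be the value that $\last$ takes on $\Pre_j$ but not on
$\Pre_{j-1}$. Let $v_M(j)$ be the value that $\first$ takes on $\Suf_j$ but
not on $\Suf_{j+1}$. Put
\[
\ell(M)=\inv(u_M)+\inv(v_M),\qquad \tau(M)=\max\{\tau(u_M),\tau(v_M)\}.
\]
\end{definition}

Both permutations can be computed by Gaussian elimination. The permutation $u$
is sorted exactly when $M$ is upper triangular, and $v$ is sorted exactly when
$M$ is lower triangular. Numbering the qubits in reverse exchanges the roles
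of $u$ and $v$, and preserves $\inv$ and $\tau$. We call this
\emph{mirroring}.

A \emph{move} at $i$ replaces the columns $(x,y)$ at positions $i,i+1$ by
another ordered basis $(x',y')$ of their span. On these two qubits, the moves
to $(x+y,y)$ and $(x,x+y)$ cost one CNOT. The moves to $(y,x+y)$ and $(x+y,x)$
cost two, and the move to $(y,x)$ costs three.

\begin{lemma}\label{lem:move}
A move at $i$ either preserves $u$ or exchanges its entries $i$ and $i+1$. The
outcome depends only on $x'$, and some $x'\in\{x,y,x+y\}$ leaves no descent
at $i$. The same holds for $v$, with $y'$ in place of $x'$.
\end{lemma}
\begin{proof}
The only prefix space that can change is $\Pre_i$, which becomes
$\Pre_{i-1}+\langle x'\rangle$. This gives the first two claims. Let
$a=\min\{u(i),u(i+1)\}$, and take $w\in\Pre_{i+1}$ with $\last(w)=a$. Then
$w\notin\Pre_{i-1}$, so $w$ is congruent modulo $\Pre_{i-1}$ to one of $x$,
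$y$, $x+y$. This choice of $x'$ gives $u(i)=a$. Mirroring gives the claims
for $v$.
\end{proof}

\subsection{Lower bounds on count and depth}

\begin{lemma}\label{lem:lower}
Let a circuit for $M$ have count $k$ and depth $d$, and let each gate act on
qubits whose numbers differ by at most $B$. Then $\ell(M)\le\beta k$ and
$\tau(M)\le\beta d$.
\end{lemma}
\begin{proof}
Both quantities vanish at $I$. Consider a gate with target $t$ and control
$c>t$. It preserves every suffix space, and hence $v$. It is also a product of
$2(c-t)-1\le\beta$ moves: swap column $c$ next to column $t$, add, and swap
back. By Lemma~\ref{lem:move}, $\inv(u)$ grows by at most $\beta$. The case
$c<t$ is the mirror image. This proves the bound on $\ell$.

Now let $Y$ be the matrix of one layer, and let $\pi=u_Y$. All nonzero entries
of $Y=Y^{-1}$ lie within distance $B$ of the diagonal. The band of $Y$ gives
$\pi(j)\le j+B$. The band of $Y^{-1}$ puts $e_i$ in the span of the first
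$i+B$ columns of $Y$, so $\pi^{-1}(i)\le i+B$. By Fact~\ref{fact:band},
$\tau(\pi)\le\beta$.

By adding earlier columns to each column $j$ of $Y$, we can make its $\last$
value $\pi(j)$. Therefore $Y=UP_\pi U'$, where $U,U'$ are invertible and upper
triangular and column $j$ of $P_\pi$ is $e_{\pi(j)}$. Right multiplication by
$U$ or $U'$ preserves all prefix spaces. Right multiplication by $P_\pi$
amounts to at most $\beta$ layers of disjoint moves. By Lemma~\ref{lem:move},
multiplying any invertible matrix by $Y$ on the right increases $\tau(u)$ by
at most $\beta$. The same holds for $v$ by mirroring.
\end{proof}

In the example~\eqref{eq:example}, $u=(2,4,3,1)$ and $v=(1,4,3,2)$. So at
least $4+3=7$ CNOTs are needed on a line. The optimum found in~\cite{SvdP}
is $8$.

\subsection{S+R synthesis}

A move that helps to sort $v$ may disturb $u$. We therefore sort $u$ first,
and then sort $v$ under an invariant that forces $u$ to be sorted again at the
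end. The two-phase design follows Kutin, Moulton and Smithline~\cite{KMS}.
They pass through a matrix that is triangular about the anti-diagonal and then
run a full reversal network. We avoid this detour, so that the cost depends
only on $u$ and $v$.

\paragraph*{Phase 1}
Run odd--even sorting on $u$. At a descent, Lemma~\ref{lem:move} supplies a
vector $x'$ that removes it, and $x'\ne x$. If $x'=x+y$, move to $(x+y,y)$.
If $x'=y$, move to $(y,x+y)$. At the end, the matrix is upper triangular.

\paragraph*{Phase 2}
Run odd--even sorting on the current $v$. At a descent, Lemma~\ref{lem:move}
supplies $y'\in\{x,x+y\}$ that removes it. Choose the move from
Table~\ref{tab:moves}. Here $h(j)$ denotes the $\last$ value of column $j$.

\begin{table}[htbp]
\centering
\caption{Moves of Phase 2.}\label{tab:moves}
\begin{tabular}{cccccl}
\toprule
Type & Condition & $y'$ & $(x',y')$ & CNOTs & Effect on $h$\\
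\midrule
1 & $\last(x)<\last(y)$ & $x+y$ & $(x,x+y)$ & 1 & none\\
2 & $\last(x)<\last(y)$ & $x$   & $(x+y,x)$ & 2 & one more inversion\\
3 & $\last(x)>\last(y)$ & $x+y$ & $(y,x+y)$ & 2 & one inversion fewer\\
4 & $\last(x)>\last(y)$ & $x$   & $(y,x)$   & 3 & one inversion fewer\\
\bottomrule
\end{tabular}
\end{table}

We run both phases on $M$ and on its mirror image, and keep the circuit with
fewer gates.

\begin{lemma}\label{lem:upper}
This gives a circuit for $M$ on the line with count at most $3.5\,\ell(M)$ and
depth at most $8\tau(M)+8$.
\end{lemma}
\begin{proof}
\emph{Correctness.} When Phase 2 starts, $h$ is the identity. If
$\last(x)\ne\last(y)$, then $\last(x+y)$ is the larger of the two. So type 1
preserves $h$, and the other types exchange $h(i)$ and $h(i+1)$. Thus $h$
remains a permutation, and the table covers all cases. When $v$ is sorted, the
matrix is invertible and lower triangular, so $h(j)\ge j$ for all $j$. A
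permutation with this property is the identity. So the matrix is also upper
triangular, and equals $I$.

\emph{Count.} Put $a=\inv(u_M)$ and $b=\inv(v_M)$. Phase 1 makes $a$ moves, of
cost at most two each. By Lemma~\ref{lem:move}, it leaves $\inv(v)\le a+b$, so
Phase 2 makes at most $a+b$ moves. Since $h$ starts without inversions, type 4
occurs at most as often as type 2. The average cost of a move in Phase 2 is
therefore at most $2.5$. The total is at most $4.5a+2.5b$. The mirrored run
costs at most $2.5a+4.5b$. The smaller of the two is at most $3.5(a+b)$.

\emph{Depth.} Put $\tau=\tau(M)$. By Lemma~\ref{lem:oddeven}, Phase 1 has at
most $\tau+1$ rounds, each of depth at most two. Each round increases
$\tau(v)$ by at most one. So Phase 2 has at most $2\tau+2$ rounds, each of
depth at most three. The sum is at most $8\tau+8$, for either run.
\end{proof}

There are $O(n^2)$ moves, and each is found by Gaussian elimination. The layout
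contains the line $1,\dots,n$. Lemmas~\ref{lem:lower} and~\ref{lem:upper}
therefore prove Theorem~\ref{thm:alg}(a). Table~\ref{tab:example} shows the two
phases on the example.

\begin{table}[htbp]
\centering
\caption{Reducing $M_{\rm ex}$ on a line with 9 CNOTs.}\label{tab:example}
\begin{tabular}{cclc}
\toprule
Phase & Move at & Columns after the move & CNOTs\\
\midrule
1 & 3 & $e_1+e_2,\ e_2+e_4,\ e_2,\ e_2+e_3$ & 2\\
1 & 2 & $e_1+e_2,\ e_2,\ e_4,\ e_2+e_3$ & 2\\
1 & 1 & $e_1,\ e_2,\ e_4,\ e_2+e_3$ & 1\\
1 & 3 & $e_1,\ e_2,\ e_2+e_3,\ e_2+e_3+e_4$ & 2\\
2 & 3 & $e_1,\ e_2,\ e_2+e_3,\ e_4$ & 1\\
2 & 2 & $e_1,\ e_2,\ e_3,\ e_4$ & 1\\
\bottomrule
\end{tabular}
\end{table}

\subsection{W+R synthesis}

We now have to compete with all $n!$ column orders. Two candidates suffice.
Let $M'$ be any column permutation of $M$ whose leading $i\times i$ submatrices
are all invertible. It can be built greedily. The first $i$ rows of $M$ have
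rank $i$, so the $i-1$ columns already chosen can be extended by one more. Let
$M''$ be the mirrored choice, with invertible trailing submatrices.

\begin{lemma}\label{lem:weak}
For every column permutation $X$ of $M$,
\[
\min\{\ell(M'),\ell(M'')\}\le2\ell(X),\qquad
\max\{\tau(M'),\tau(M'')\}\le2\tau(X).
\]
\end{lemma}
\begin{proof}
Let column $a$ of $M'$ be column $\pi(a)$ of $X$. The columns
$\pi(1),\dots,\pi(i)$ of $X$ are independent on the first $i$ rows. Let
$X_{\le i,\ge j}$ be the submatrix on rows $1,\dots,i$ and columns
$j,\dots,n$. Its rank is the number of values at most $i$ that $\first$ takes
on the space $\Suf_j$ of $X$. Hence
\[
|\{a\le i:\pi(a)\ge j\}|\ \le\ \operatorname{rank}X_{\le i,\ge j}
\ =\ |\{a\le i: v_X^{-1}(a)\ge j\}|.
\]
By Fact~\ref{fact:bruhat}, $\inv(\pi)\le\inv(v_X)$ and
$\tau(\pi)\le\tau(v_X)$. We can pass from $X$ to $M'$ by $\inv(\pi)$ adjacent
column swaps, or by $\tau(\pi)$ layers of them. Lemma~\ref{lem:move} gives
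\[
\ell(M')\le\ell(X)+2\inv(v_X),\qquad \tau(M')\le2\tau(X).
\]
By mirroring, $\ell(M'')\le\ell(X)+2\inv(u_X)$ and $\tau(M'')\le2\tau(X)$.
Adding the two bounds on $\ell$ gives $\ell(M')+\ell(M'')\le4\ell(X)$.
\end{proof}

We synthesize $M'$ and $M''$ by Lemma~\ref{lem:upper}, and keep the circuit
with fewer gates. Apply Lemmas~\ref{lem:weak} and~\ref{lem:lower} with $X$ the
matrix of a count-optimal W+R circuit, and again with $X$ the matrix of a
depth-optimal one. This proves Theorem~\ref{thm:alg}(b).

In the example, we may take $M''=(e_1+e_2,\ e_2,\ e_3,\ e_2+e_4)$. The two
phases then use $1+5=6$ CNOTs, and the W+R optimum is $5$~\cite{SvdP}.

Lemma~\ref{lem:lower} does not require consecutive qubits to be coupled. By
Lemma~\ref{lem:sim}, the ratio $O(B)$ therefore extends to bounded-degree
layouts in which consecutive qubits are merely at bounded distance.

\section{Syndrome decoding as CNOT synthesis}\label{sec:np}

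We turn to Theorem~\ref{thm:np}. A shallow circuit cannot rotate an isolated
long ring of qubits by one step. It can, however, rotate all boundary rings of
a surface together. We represent each equation of an integer system by a ring,
and each variable by a surface. A determinant computation will turn any shallow
CNOT circuit for the target into a small solution of the system.

\subsection{A sparse integer system}

\begin{lemma}\label{lem:system}
From $(H,s,t)$ one can construct in polynomial time an integer system $Ax=b$
with $m=O(N^3)$ equations and $b\in\{0,1\}^m$, with these properties.
\begin{enumerate}
\item[(i)] Each left side is a signed sum of at most five variable
occurrences.
\item[(ii)] If $Hx=s$ has a binary solution of weight at most $t$, then $Ax=b$
has a solution with entries in $\{0,\pm1\}$.
\item[(iii)] If $Ax=b$ has an integer solution with entries in $[-K,K]$, then
$Hx=s$ has a binary solution of weight at most $K^2t$.
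\end{enumerate}
\end{lemma}
\begin{proof}
Introduce vectors of variables $x_1,\dots,x_t\in\Z^N$. Let $N'$ be the least
power of two with $N'\ge N$. Let $Z$ consist of $N$ columns of a Hadamard
matrix of order $N'$, so its entries are $\pm1$ and $Z^TZ=N'I$. We compute each
entry $a$ of each vector $Zx_p$ through partial sums:
\[
y_{p,a,0}=0,\qquad y_{p,a,j}-y_{p,a,j-1}-Z_{aj}x_{p,j}=0\quad(1\le j\le N).
\]
For each row $i$ of $H$, list all variables $x_{p,j}$ with $H_{ij}=1$ as
$\xi_1,\dots,\xi_l$. With fresh variables, add
\[
w_0=0,\qquad w_a+c_a+c_a-w_{a-1}-\xi_a=0\quad(1\le a\le l),\qquad w_l=s_i.
\]
Property (i) is clear. For (ii), write the solution as $x_1+\dots+x_t$, with
each $x_p$ a unit vector or zero. Then every $y$ is in $\{0,\pm1\}$. Take the
$w_a$ to be the running parities and the $c_a$ the carries.

For (iii), we have $\|x_p\|_2^2=\|Zx_p\|_2^2/N'\le K^2$. So each $x_p$ has at
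most $K^2$ nonzero entries. By the second group of equations, $\sum_px_p$
solves $Hx=s$ modulo two.
\end{proof}

\subsection{The layout and the target}

Fix an integer $d\ge1$ and put $L=10d$. Let $A_j$ be the column of $A$ for
variable $j$.

\paragraph*{Sites}
For each equation $i$, take an oriented cycle $R_i$ of length $4L$, called a
\emph{ring}. For a variable $j$ with $a$ occurrences, take a toroidal square
grid made of a row of $a+1$ tiles of size $3L\times3L$. In the last tile,
\emph{mark} a central unit square. In each other tile, make a \emph{hole} by
deleting the interior of the central $L\times L$ square. Call the result $T_j$.

Assign one hole to each occurrence of $j$, and identify its boundary with the
ring of the equation in which it occurs. The ring runs anticlockwise around
the hole for a positive occurrence, and clockwise for a negative one. Let
$\Gamma$ be the resulting graph, and call its vertices \emph{sites}. It is
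connected, because the equations are linked through shared variables. Within
$T_j$, the holes and the marked square are pairwise at distance at least $2L$.

\paragraph*{Qubits}
A \emph{dart} is an edge with a direction. Each dart of each $T_j$, taken
before the identifications, gets a qubit located at its tail. Each ring site
also gets one \emph{ring qubit}. A site holds at most $5\cdot4+1=21$ qubits,
and a site off the rings holds four. In the layout $G$, two qubits are coupled
if their sites are equal or adjacent.

\paragraph*{Target}
The permutation matrix $P$ advances the contents of the ring qubits of $R_i$ by
$b_i$ steps, for every $i$. It fixes all other qubits.

\subsection{From solutions to circuits}

\begin{lemma}\label{lem:complete}
If $Ax=b$ has a solution with entries in $\{0,\pm1\}$, then $P$ can be
implemented on $G$ by nine SWAP layers, and hence in depth $27$.
\end{lemma}
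\begin{proof}
We define three permutations of the darts of $T_j$. Let $\alpha$ reverse each
dart. Let $\sigma$ send each dart to the next one clockwise around its tail.
Then $\sigma\circ\alpha$ advances each dart along the face on its left, which
is a unit square or a hole. Let $\psi$ be the product of those cycles of
$\sigma\circ\alpha$ that belong to unit squares.

Call the cycle of darts of a hole a \emph{lane}. It has one qubit at each site
of its ring. The permutation $\rho_j=\psi^{-1}\circ\sigma\circ\alpha$ advances
every lane of $T_j$ by one step anticlockwise and fixes all other darts. The
cycles of $\sigma$ and $\psi$ have length at most four and follow couplings.
So $\rho_j$ and its inverse each take $1+3+3=7$ SWAP layers.

Apply $\rho_j^{x_j}$ for all $j$ in parallel. The lane of an occurrence $\pm x_j$
has now advanced by $\pm x_j$ along its ring. It remains to undo these shifts,
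and to shift the ring qubits of $R_i$, viewed as one more lane, by $b_i$. On
each ring, the outstanding shifts lie in $\{0,\pm1\}$. They sum to zero because
$Ax=b$. So we can pair each lane $(p_l)$ that must advance with a lane $(q_l)$
that must move back, where $l$ runs along the ring. Swap $p_l$ with $q_l$ for
all $l$, and then $q_l$ with $p_{l+1}$ for all $l$. These two layers perform
both shifts.
\end{proof}

\subsection{From circuits to solutions}

We label each directed edge $f$ of $\Gamma$ with a vector $\theta(f)\in\Z^m$,
such that reversing an edge negates its label. The label of a walk is the sum
of its edge labels.

On $R_i$, one forward edge gets $e_i$ and the others get $0$. In $T_j$, call two
unit squares neighbours if they share an edge, and choose a spanning tree of
the unit squares rooted at the marked one. Non-ring edges that the tree does not
cross get $0$. Working from the leaves to the root, label the edge between each
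square and its parent so that the boundary of that square has label $0$.

Now add up the anticlockwise boundaries of all unit squares of $T_j$. The
non-ring edges cancel, and each hole is traversed once clockwise. Hence the
boundary of the marked square has label $-A_j$. Fix a corner $o_j$ of that
square. The \emph{core} of $T_j$ is the set of sites within distance $d$
of $o_j$.

\begin{lemma}\label{lem:walks}
\begin{enumerate}
\item[(i)] A closed walk of length at most $4d$ in $T_j$ has label $-wA_j$,
where $w$ is its winding number around the marked square.
\item[(ii)] A closed walk of length at most $2d$ in $\Gamma$ with nonzero label
lies inside one core.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The walk is too short to wrap around the torus, so we may view it in the
plane. There it is the sum of the boundaries of the unit squares, weighted by
their winding numbers. The deleted squares of a hole all have the same winding
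number. This number is zero, because the hole does not fit in the bounding box
of the walk. Of the remaining squares, only the marked one contributes.

(ii) Suppose first that the walk meets a ring. It meets only one, as distinct
rings are at distance at least $2L$. Each excursion away from the ring stays in
one $T_j$ and returns to the hole from which it left. Its ends lie on the same
side or on adjacent sides of that hole. So they are joined by a boundary arc
that is no longer than the excursion. By (i), the arc and the excursion have the
same label, since the marked square is far away. Replacing all excursions by
arcs gives a closed walk of length at most $2d$ on a cycle of length $4L$. Its
label is zero.

A walk with nonzero label therefore avoids the rings and lies in one $T_j$. By
(i), it winds around the marked square, so its bounding box contains $o_j$. The
width and height of this box sum to at most $d$. Hence the walk lies in the
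core.
\end{proof}

\begin{lemma}\label{lem:sound}
If $P$ has a CNOT circuit of depth at most $d$ on $G$, then $Ax=b$ has an
integer solution with $|x_j|\le60d^3$ for all $j$.
\end{lemma}
\begin{proof}
We work over the Laurent polynomials $\F[z_1^{\pm1},\dots,z_m^{\pm1}]$ and write
$z^a=\prod_iz_i^{a_i}$. Replace each gate $I+E_{ct}$ by
$I+z^{\theta(c,t)}E_{ct}$. Here $\theta(c,t)$ is the label of the edge from the
site of $c$ to the site of $t$, or $0$ if the sites coincide. Let
$\widetilde P$ be the product of these matrices. Then $\det\widetilde P=1$, and
setting every $z_i$ to $1$ gives $P$. Expanding the product layer by layer shows
that $\widetilde P_{pq}$ is a sum of monomials $z^{\theta(\omega)}$, over some
walks $\omega$ of length at most $d$ from the site of $p$ to the site of $q$.

Let $Q_j$ be the set of qubits in the core of $T_j$. Suppose that $p$ or $q$
lies in no core. By Lemma~\ref{lem:walks}(ii), all walks of length at most $d$
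from the site of $p$ to the site of $q$ have the same label $a$. Hence
$\widetilde P_{pq}=P_{pq}z^a$, and the entry is zero if there is no such walk.
Entries between different cores vanish, because the cores are more than $d$
apart. Since $P$ fixes each qubit of each $Q_j$, the matrix $\widetilde P$ is
block diagonal. It has one block $\widetilde P_j$ for each $Q_j$, and one block
for all remaining qubits.

The last block has one nonzero entry in each row and column. A fixed qubit
contributes $1$. A moving ring qubit contributes the monomial of the ring edge
that it crosses. So this block has determinant $z^b$, and
\begin{equation}\label{eq:det}
z^b\prod_j\det\widetilde P_j=1.
\end{equation}

For $p\in Q_j$, choose a path $\gamma_p$ of length at most $d$ from $o_j$ to the
site of $p$. Multiply row $p$ of $\widetilde P_j$ by $z^{\theta(\gamma_p)}$ and
column $p$ by its inverse. This preserves the determinant. Every monomial now
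comes from a closed walk through $o_j$ of length at most $3d$. Such a walk stays
in $T_j$, so by Lemma~\ref{lem:walks}(i) the monomial is $z^{-wA_j}$ with
$|w|\le3d$. We have $|Q_j|=4(2d^2+2d+1)\le20d^2$. Thus $\det\widetilde P_j$ is a
sum of monomials $z^{-x_jA_j}$ with integers $|x_j|\le60d^3$.

When we expand~\eqref{eq:det}, at least one term must equal $1$. Its exponent
gives $b-\sum_jx_jA_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Take an instance of syndrome decoding with gap $g$, and let
$d=\lfloor(g/3600)^{1/6}\rfloor$. A yes-instance gives depth at most $27$ on $G$,
by Lemmas~\ref{lem:system} and~\ref{lem:complete}. A circuit of depth at most $d$
gives a binary solution of weight at most $3600d^6t\le gt$, by
Lemmas~\ref{lem:sound} and~\ref{lem:system}. So a no-instance needs depth
above $d$.

To reach degree three, keep only two kinds of couplings: a path through the
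qubits of each site, and the coupling of each dart to its reverse. Removing
couplings preserves the lower bound. Qubits that were coupled in $G$ are now at
distance at most $41$. By Lemma~\ref{lem:sim}, yes-instances still have depth at
most an absolute constant $c$.

The layout has $n=O(d^2N^3)$ qubits and is built in polynomial time. With
$g=N^{1/200}$ from Fact~\ref{fact:ncp}, we get $d=\Theta(N^{1/1200})$. Hence
$d\ge n^{1/4000}$ for large $N$. Instances with bounded $N$ are solved directly.
\end{proof}

The classical part of Fact~\ref{fact:ncp} alone already gives NP-hardness for
every constant ratio. Also, the circuits for yes-instances can be built from
SWAPs only. So the theorem holds equally for the number of rounds needed to
route a permutation via matchings.

\section{Noisy parity learning as CNOT synthesis}\label{sec:lpn}

To prove Theorem~\ref{thm:lpn}, we construct matrices that look random but have
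shallow circuits. We use the recursion behind the trapdoored matrices of
Vaikuntanathan and Zamir~\cite{VZ} and of Braverman and Newman~\cite{BN}. We
arrange it so that it runs in parallel and without ancillas.

\subsection{Circuits on three registers}

For $F\in\F^{N\times N}$, let $O_F$ be the map
$(x,y,z)\mapsto(x,y+xF,z)$ on $3N$ qubits. Let $D(F)$ be its optimal depth in
variant S. This depth does not depend on which register plays which role.

\begin{lemma}\label{lem:oracle}
$D(F)$ is at most the largest weight of a row or column of $F$. Moreover,
\begin{gather*}
D(F+F')\le D(F)+D(F'),\qquad D(FF')\le2D(F)+2D(F'),\\
D(\diag(F_1,\dots,F_q))\le\max_iD(F_i).
\end{gather*}
\end{lemma}
\begin{proof}
For the first claim, use one gate per nonzero entry. These gates commute, and
K\H{o}nig's edge-colouring theorem schedules them. For a sum, concatenate the
circuits. For diagonal blocks, run them side by side. For a product, use the
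commutator of Ben-Or and Cleve~\cite{BC}: perform $z\leftarrow z+xF$ and
$y\leftarrow y+zF'$, and then both once more. This restores $z$ and adds $xFF'$
to $y$.
\end{proof}

\subsection{The gap}

\begin{proof}[Proof of Theorem~\ref{thm:lpn}]
Fix an integer $h>1/\varepsilon$. Let $q$ grow, and put $N=q^h$. We define random
matrices $F_j$ of order $q^j$, for $1\le j\le h$. The matrix $F_1$ is uniform.
With $k=q^j$, put
\[
F_{j+1}=AS+E.
\]
Here $A$ stacks blocks $A_1,\dots,A_q$ vertically, and $S$ places blocks
$S_1,\dots,S_q$ side by side. All $2q$ blocks are independent copies of $F_j$.
The entries of $E$ are independently $1$ with probability $k^{-\delta}$.

\emph{The matrices look uniform.} We use induction on $j$. Replace the $2q$
blocks by uniform ones, one at a time. Each column of $AS+E$ is then an LPN
instance with its own secret and $qk\le k^2$ samples. Replace these columns by
uniform ones, one at a time. There are polynomially many steps, and
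$k\ge N^{1/h}$. So $F_h$ is computationally indistinguishable from a uniform
matrix.

\emph{They have shallow circuits.} Put $\mu=qN^{1-\delta}$. Each row and column
of each noise matrix in the recursion has expected weight at most $\mu$. By
Chernoff's bound and a union bound, all these weights are at most $2\mu$ with
probability $1-o(1)$. Assume this event. With $J$ the all-ones matrix of
order $q$,
\[
AS=\diag(A_1,\dots,A_q)\,(J\otimes I_k)\,\diag(S_1,\dots,S_q).
\]
Let $D_j$ be the largest value of $D$ on the copies of $F_j$. By
Lemma~\ref{lem:oracle}, $D_1\le q$ and $D_{j+1}\le6D_j+4q+2\mu$. As $h$ is
constant, $D(F_h)=O(N^{1-\delta+1/h})$.

For grids, place $O_F$ on the smallest $r$-dimensional grid with equal sides and
$n\ge3N$ qubits, and let it fix the extra qubits. Any permutation of this grid
takes $O(n^{1/r})$ SWAP layers~\cite{ACG}. For each layer, we route its pairs to
adjacent positions, apply the gates, and route back. This multiplies the depth
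by $O(n^{1/r})$. In both settings $n=\Theta(N)$, and the count is at most $n$
times the depth. These strong implementations are also weak ones.

\emph{Uniform matrices are expensive.} We count circuits, as in~\cite{PMH}.
Circuits with at most $K$ gates weakly implement at most $n!\,n^{2K}$ matrices.
For $K=\lfloor N^2/(4\log_2n)\rfloor$, this is $o(2^{N^2})$. So for uniform $F$,
with probability $1-o(1)$, the map $O_F$ needs count $\Omega(N^2/\log N)$ and
depth $\Omega(N/\log N)$ in every variant.

For both metrics, the gap is $\Omega(N^{\delta-1/h}/\log N)$ without
restrictions, and $\Omega(N^{\delta-1/r-1/h}/\log N)$ on grids. Since
$1/h<\varepsilon$, an algorithm with the stated ratio would distinguish $F_h$
from a uniform matrix.
\end{proof}

\section{Comparison and discussion}

Table~\ref{tab:compare} compares our results with the strongest earlier ones
known to us.

\begin{table}[htbp]
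\centering\small
\caption{Earlier and new bounds. A star marks results that assume
$\mathrm{LPN}_\delta$ for all $\delta<1$.}\label{tab:compare}
\begin{tabular}{lll}
\toprule
Problem & Earlier & This paper\\
\midrule
Line, count, S+R / W+R & $O(n^2)$ gates~\cite{KMS} & ratio $3.5$ / $7$\\
Line, depth, S+R / W+R & depth $5n$~\cite{KMS} & $8d+8$ / $16d+8$, same circuit\\
Square grid, both metrics & worst-case bounds~\cite{Wu,BM}
 & ratio $O(\sqrt n)$; no ratio $n^{1/2-\varepsilon}$ $(*)$\\
Any layout, S+R depth & constant-factor hardness~\cite{Jiang,Qin}
 & ratio $n^{\Omega(1)}$ is NP-hard\\
S, count / depth & APX-hard~\cite{Acuaviva} / hard below $4/3$~\cite{Qin}
 & no ratio $n^{1-\varepsilon}$ $(*)$\\
W, count & NP-hard~\cite{Pav} & no ratio $n^{1-\varepsilon}$ $(*)$\\
\bottomrule
\end{tabular}
\end{table}

On an instance where the encodings of~\cite{SvdP} finish, their circuit is
optimal, and ours may be larger. Our gain is a guarantee at every size. It also
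carries over to peephole optimization: applying Theorem~\ref{thm:alg}(a) to
each slice gives a total count within $3.5\beta$ of the S+R optimum for that
slicing. The bounds can serve an exact solver too. On a line, its search for the
S+R count can be confined to the interval $[\ell(M),\,3.5\,\ell(M)]$.

\section{Related work}\label{sec:related}

\paragraph*{S and S+R synthesis}
Patel, Markov and Hayes~\cite{PMH} settled the worst-case count without
restrictions. Worst-case constructions for restricted layouts appear
in~\cite{KMS,Wu,BM}. The closest algorithm to ours is that of Kutin, Moulton and
Smithline~\cite{KMS}, from which we take the idea of driving two-qubit moves by a
sorting network. The pair $(u,v)$ indexes the double Bruhat cell of the
matrix~\cite{FZ}, and Lemma~\ref{lem:move} is a form of the classical
multiplication rule for Bruhat cells. For S+R depth on a line alone, a constant
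ratio can also be deduced by combining~\cite{KMS} with Strang's factorization of
banded matrices with banded inverses~\cite{Strang}. We know of no earlier
constant ratio for the count.

Jiang et al.~\cite{Jiang} proved constant-factor hardness for directed layouts
with clean ancillas. Without restrictions, the count is
NP-hard~\cite{Acuaviva,LiGuan} and APX-hard~\cite{Acuaviva}, and deciding depth
three is NP-complete~\cite{Qin}.

\paragraph*{W and W+R synthesis}
Exact methods for these variants are due to Shaik and van de Pol~\cite{SvdP}, who
later extended their approach to Clifford circuits~\cite{SvdP2}.
Pavlogiannis~\cite{Pav} showed that the count remains NP-hard when permutations
or SWAPs are free. We know of no earlier constant ratio for W+R on a line, for
either metric.

\paragraph*{Beyond CNOT synthesis}
Routing via matchings was introduced in~\cite{ACG}. It is NP-hard, and it can be
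solved within one round on paths~\cite{KSY}. The obstruction to rotating a ring
is known in physics as flow or index~\cite{Kitaev,GNVW}, and its homological form
is studied in~\cite{FH}. Shallow dynamics that moves only the boundary of a
surface appears in~\cite{Rudner}. Section~\ref{sec:np} makes these ideas
quantitative and uses them to encode integer equations.

That pseudorandomness obstructs circuit minimization goes back to~\cite{RR,KC}.
Trapdoored matrices come from~\cite{VZ,BN}. Hhan and Lee~\cite{HL} construct
trapdoored invertible matrices and Clifford operators from a ring version of LPN.
We claim no novelty for pseudorandom linear maps with small circuits. The role of
Section~\ref{sec:lpn} is to match the exponent of Theorem~\ref{thm:alg} for each
variant and metric.

\section{Conclusion}

Sorting two permutations gives layout-aware CNOT circuits that are near-optimal
in count and depth at once, with or without qubit permutation. The ratio is
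constant on lines. On grids, its exponent is optimal under low-noise LPN. On
general layouts of degree three, some polynomial ratio for S+R depth is already
NP-hard.

We have not settled the complexity of exact synthesis on a line. Our polynomial
hardness factors for the count, for weak equivalence, and for unrestricted
connectivity rest on LPN. Whether they follow from $\mathrm{P}\ne\mathrm{NP}$
alone remains open.

\begin{thebibliography}{99}\small
\bibitem{Acuaviva} A.~Acuaviva, A.~Acuaviva, P.~Acuaviva. CNOT-Distance is
NP-complete under all-to-all connectivity. arXiv:2608.03825, 2026.
\bibitem{ACG} N.~Alon, F.~Chung, R.~Graham. Routing permutations on graphs via
matchings. \emph{SIAM J. Discrete Math.} 7, 1994.
\bibitem{ABSS} S.~Arora, L.~Babai, J.~Stern, Z.~Sweedyk. The hardness of
approximate optima in lattices, codes, and systems of linear equations.
\emph{J. Comput. Syst. Sci.} 54, 1997.
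\bibitem{BC} M.~Ben-Or, R.~Cleve. Computing algebraic formulas using a constant
number of registers. \emph{SIAM J. Comput.} 21, 1992.
\bibitem{BB} A.~Bj\"orner, F.~Brenti. \emph{Combinatorics of Coxeter Groups}.
Springer, 2005.
\bibitem{BN} M.~Braverman, S.~Newman. Practical secure delegated linear algebra
with trapdoored matrices. arXiv:2502.13060, 2025.
\bibitem{FZ} S.~Fomin, A.~Zelevinsky. Double Bruhat cells and total positivity.
\emph{J. Amer. Math. Soc.} 12, 1999.
\bibitem{FH} M.~Freedman, M.~Hastings. Classification of quantum cellular
automata. \emph{Commun. Math. Phys.} 376, 2020.
\bibitem{Gao} S.~Gao. Mathematics and efficiency of Song's CVP hardness
reduction. arXiv:2610.39211, 2026.
\bibitem{BM} T.~Goubault de Brugi\`ere, S.~Martiel. Shallower CNOT circuits on
realistic quantum hardware. arXiv:2303.07302, 2023.
\bibitem{GNVW} D.~Gross, V.~Nesme, H.~Vogts, R.~Werner. Index theory of one
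dimensional quantum walks and cellular automata. \emph{Commun. Math. Phys.} 310,
2012.
\bibitem{HL} M.~Hhan, H.~Lee. Trapdoored Clifford operators and applications.
arXiv:2610.01848, 2026.
\bibitem{Jiang} J.~Jiang, X.~Sun, S.-H.~Teng, B.~Wu, K.~Wu, J.~Zhang. Optimal
space-depth trade-off of CNOT circuits in quantum logic synthesis. \emph{SODA},
2020.
\bibitem{KC} V.~Kabanets, J.-Y.~Cai. Circuit minimization problem. \emph{STOC},
2000.
\bibitem{KSY} J.~Kawahara, T.~Saitoh, R.~Yoshinaka. The time complexity of
permutation routing via matching, token swapping and a variant. \emph{J. Graph
Algorithms Appl.} 23, 2019.
\bibitem{Kitaev} A.~Kitaev. Anyons in an exactly solved model and beyond.
\emph{Ann. Phys.} 321, 2006.
\bibitem{KMS} S.~Kutin, D.~Moulton, L.~Smithline. Computation at a distance.
\emph{Chicago J. Theoret. Comput. Sci.}, 2007.
\bibitem{LiGuan} Li and Guan. Vanilla exact synthesis of CNOT circuits is
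NP-hard. arXiv:2609.04160, 2026.
\bibitem{OpenAI} OpenAI. Ten advances in mathematics and theoretical computer
science. Report, 2026.
\bibitem{Panova} G.~Panova. Factorization of banded permutations. \emph{Proc.
Amer. Math. Soc.} 140, 2012.
\bibitem{PMH} K.~Patel, I.~Markov, J.~Hayes. Optimal synthesis of linear
reversible circuits. \emph{Quantum Inf. Comput.} 8, 2008.
\bibitem{Pav} A.~Pavlogiannis. On the hardness of optimal CNOT circuits.
arXiv:2611.34138, 2026.
\bibitem{Qin} C.~Qin, J.~Tang, X.~Shan, X.~Sun. On the complexity of minimal CNOT
circuit synthesis. arXiv:2611.40889, 2026.
\bibitem{RR} A.~Razborov, S.~Rudich. Natural proofs. \emph{J. Comput. Syst. Sci.}
55, 1997.
\bibitem{Rudner} M.~Rudner, N.~Lindner, E.~Berg, M.~Levin. Anomalous edge states
and the bulk-edge correspondence for periodically driven two-dimensional systems.
\emph{Phys. Rev. X} 3, 2013.
\bibitem{SvdP} I.~Shaik, J.~van de Pol. Optimal layout-aware CNOT circuit
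synthesis with qubit permutation. \emph{ECAI}, 2024. arXiv:2408.04349.
\bibitem{SvdP2} I.~Shaik, J.~van de Pol. CNOT-optimal Clifford synthesis as SAT.
\emph{SAT}, 2025. arXiv:2504.00634.
\bibitem{Strang} G.~Strang. Fast transforms: Banded matrices with banded
inverses. \emph{Proc. Natl. Acad. Sci. USA} 107, 2010.
\bibitem{VZ} V.~Vaikuntanathan, O.~Zamir. Improving algorithmic efficiency using
cryptography. arXiv:2502.13065, 2025.
\bibitem{Wu} B.~Wu, X.~He, S.~Yang, L.~Shou, G.~Tian, J.~Zhang, X.~Sun.
Optimization of CNOT circuits on limited connectivity architecture.
arXiv:1910.14478, 2019.
\end{thebibliography}

\end{document}
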